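\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[footskip=.5in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\lie{Lie}
\DeclareMathOperator\Le{Length}
\DeclareMathOperator\di{dist}

\begin{document}

\title{\vspace*{-2cm}Quotient distances and short paths in infinite dimensional Lie groups: two short proofs\footnote{2020 MSC Primary 22E65, 58B20; Secondary 53C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give short proofs of the two main theorems of Larotonda on Lie groups with continuous Finsler metrics. The first says that the distance in a homogeneous space $G/K$ is the distance between fibers in $G$. We prove it by differentiating one Lipschitz function, and this removes two of its hypotheses. The second describes the short paths of a bi-invariant metric. We prove it by cutting a small arc out of the path. We also make explicit a closure condition that the original proof uses, and that its conclusions imply.
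\end{abstract}

\setlength{\parindent}{0cm}
\setlength{\parskip}{3pt}

\section{Introduction}

Our aim is to simplify the proofs of the two main theorems of \cite{lar}. Both concern Lie groups modeled on locally convex spaces, with tangent semi-norms that are continuous but need not be smooth or symmetric. The first \cite[Theorems 3.26 and 3.29]{lar} identifies the distance of the quotient norm on $M\simeq G/K$ with the distance between the fibers, and relates the short paths of $M$ to those of $G$. The second \cite[Theorems 4.11 and 4.22]{lar} says that for a bi-invariant metric one-parameter groups are short, and describes all short paths by means of the faces of the unit ball.

In Riemannian geometry the first theorem comes from horizontal lifts and the second from Gauss' Lemma. Horizontal lifts are still available for smooth Finsler metrics \cite{paiva}. For non-smooth norms the subject grew out of the geometry of unitary groups \cite{alv,atkin,portarecht} and of their quotients \cite{dmlr}. In the generality of \cite{lar} we know only the original proofs, on which the later papers \cite{lar26,luna,lm} rely.

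The original proof of the first theorem builds a substitute for the horizontal lift. One shows that the quotient norm is continuous along paths, picks almost minimal vectors on a fine partition, interpolates them, solves a differential equation in $K$ and estimates the errors \cite[Lemma 3.19, Theorems 3.24 and 3.25]{lar}. For this, $K$ has to be regular and the metric $L$-uniform. We construct no such lift. Instead we differentiate the distance from a fixed point to a moving fiber. A derivative can be estimated at each instant separately, so there is nothing to patch together, and neither hypothesis is needed for the equality of the distances.

The original proof of the second theorem obtains minimality from Riemann sums for $C^2$ paths, followed by a polygonal approximation \cite[Lemma 4.7]{lar}. To describe a short path, it computes a first variation at the initial point, applies the result to an auxiliary family of short paths made of products of exponentials, and differentiates again. Here minimality follows from the vanishing of a derivative at a minimum. For the description, we remove a small arc from the path and close the gap with a right translation. The resulting inequality gives the condition on the velocity at any prescribed time.

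The use of norming functionals and the form of Gauss' Lemma below are due to Larotonda \cite[Proposition 4.3 and Lemma 4.5]{lar}; we reproduce his argument, which takes a few lines. Its use to differentiate a logarithm at an endpoint appears in \cite[Theorem 4.22]{lar} and \cite[Section 2.2]{lar26}. Differentiating a distance function along a path is the usual argument of dynamic programming. Removing an arc is one of the variations behind Pontryagin's maximum principle \cite{pontryagin}; see \cite{bz} for that principle on finite dimensional Finsler groups. No result of \cite{lar} is used in our proofs.

Three points in the statements of \cite{lar} need care. The assertion that non-degeneracy passes to the quotient is false as printed, and we give the exact condition (Remark \ref{degenerate}). The description of short paths must be read in the open ball (Remark \ref{boundary}). Finally, the original treatment of paths that leave the exponential chart uses a closure property without stating it. We state it as a hypothesis. It follows from the conclusions of \cite{lar}, so it excludes no group where these hold, but we do not know whether it is always automatic (Remark \ref{closure}).

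Section \ref{prelim} fixes the notation. The first theorem is proved in Section \ref{hs} (Theorem \ref{quotient} and its corollaries), and the second in Section \ref{bi} (Theorems \ref{faces} and \ref{global}). Section \ref{examples}, on which these proofs do not depend, checks the closure property for Banach-Lie groups and for groups of maps.

\section{Lie groups and Finsler distances}\label{prelim}

Manifolds are modeled on Hausdorff locally convex spaces, and the operations of a Lie group are at least $C^2$. We write $gv$ and $vg$ for the left and right translates of a tangent vector $v$. As in the proofs of \cite{lar}, a \textit{path} is a piecewise $C^1$ map $t\mapsto\gamma_t$ on a compact interval. At a corner, statements about $\dot\gamma_t$ refer to both one-sided derivatives.

\begin{defi}[Finsler metrics]
A \textit{Finsler semi-norm} on a real vector space is a non-negative function with $|v+w|\le|v|+|w|$ and $|\lambda v|=\lambda|v|$ for $\lambda\ge0$. A \textit{continuous Finsler metric} on a manifold $N$ is a continuous function on $TN$ that restricts to a Finsler semi-norm $|\cdot|_x$ on each $T_xN$. We put
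$$
\Le(\gamma)=\int_a^b|\dot\gamma_t|_{\gamma_t}\,dt,\qquad \di(x,y)=\inf\{\Le(\gamma):\gamma\textrm{ goes from }x\textrm{ to }y\}.
$$
A path from $x$ to $y$ is \textit{short} if its length is $\di(x,y)$. The distance obeys the triangle inequality, but it may be asymmetric, degenerate or infinite.
\end{defi}

\begin{rem}[Continuity of the distance]\label{cont}
The function $\di$ is continuous for the manifold topology. Indeed, work in a chart around $x$. Given $\varepsilon>0$, choose a convex balanced $0$-neighborhood $U$ such that $|v|_y<\varepsilon$ for $y\in x+U$ and $v\in U$. Straight segments show that $\di(x,y)$ and $\di(y,x)$ are at most $\varepsilon$ for $y\in x+U$, and the claim follows from the triangle inequality.
\end{rem}

We shall use twice Lebesgue's theorem that a Lipschitz function $f:[a,b]\to\mathbb R$ is differentiable almost everywhere, with $f(b)-f(a)=\int_a^bf'$.

\section{Homogeneous spaces}\label{hs}

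\begin{defi}[Standing assumptions]\label{standing}
Consider a transitive $C^1$ action of a Lie group $G$ on a manifold $M$. Fix $p\in M$, let $\pi(g)=g\cdot p$, and let $K$ be the stabilizer of $p$. We assume:
\begin{enumerate}
\item Paths in $M$ lift through $\pi$ to paths in $G$, with any initial point in the fiber.
\item Each vector of $\lie(K)=\ker\pi_{*1}$ is the initial velocity of a $C^1$ path in $K$.
\item $G$ has a continuous Finsler metric with $|vk|_{gk}=|v|_g$ for $v\in T_gG$, $k\in K$.
\end{enumerate}
\end{defi}

These assumptions are part of the setting of \cite[Remarks 3.2 and 3.5, Definition 3.6]{lar}. We take the whole stabilizer, connected or not, so that the fibers of $\pi$ are the cosets $gK$; compare \cite[Section 2.3]{lar26}. By the third assumption $\di(gk,hk)=\di(g,h)$ for $k\in K$, hence $\di(gK,hK)=\di(g,hK)$.

\subsection{The quotient norm and its distance}

For $X\in T_xM$, let $|X|_x$ be the infimum of the norms of all $v\in TG$ with $\pi_*v=X$. Right translations by $K$ preserve both $\pi$ and the metric, so the infimum can be computed at any one point $g$ of the fiber. Since $\pi(gh)=g\cdot\pi(h)$, the kernel of $\pi_{*g}$ is $g\lie(K)$. Thus
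\begin{equation}\label{qnorm}
|\pi_{*g}v|_{\pi(g)}=\inf_{z\in\lie(K)}|v+gz|_g,
\end{equation}
which is the quotient norm of \cite{dmlr,lar}. If $\Gamma$ is a lift of $\gamma$, then on each $C^1$ piece of $\Gamma$ this formula exhibits $|\dot\gamma_t|_{\gamma_t}$ as an infimum of continuous functions. It is therefore upper semi-continuous and bounded, and $\Le(\gamma)$ is defined. We denote by $d_M$ the resulting distance in $M$.

\begin{teo}[Distance between fibers]\label{quotient}
For all $g,h\in G$,
$$
d_M(g\cdot p,h\cdot p)=\di(g,hK).
$$
\end{teo}
\begin{proof}
The map $\pi$ does not increase lengths, and this gives $\le$.

For the converse, put $\rho(x)=\di(g,xK)$ for $x\in G$. This function is constant on fibers, and the right invariance gives
\begin{equation}\label{lip}
\rho(y)\le\rho(x)+\di(x,y).
\end{equation}
Let $\gamma:[a,b]\to M$ go from $g\cdot p$ to $h\cdot p$, and let $\Gamma$ be any lift starting at $g$. Then $f(t)=\rho(\Gamma_t)$ satisfies $f(a)=0$ and $f(b)=\di(g,hK)$. By \eqref{lip} it is Lipschitz, with constant $\max|\pm\dot\Gamma|_\Gamma$.

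Fix $t\in(a,b)$ where $f$ is differentiable and $\Gamma$ has no corner. Given $z\in\lie(K)$, choose a $C^1$ path $u$ in $K$ with $u_t=1$ and $\dot u_t=z$. The path $\Gamma u$ runs through the same fibers as $\Gamma$, so \eqref{lip} gives
$$
f(s)-f(t)\le\Le\big((\Gamma u)|_{[t,s]}\big)
$$
for $s>t$ close to $t$. Dividing by $s-t$ and letting $s\to t$, we get $f'(t)\le|\dot\Gamma_t+\Gamma_tz|_{\Gamma_t}$. As $z$ is arbitrary, $f'(t)\le|\dot\gamma_t|_{\gamma_t}$ by \eqref{qnorm}. Integration yields $\di(g,hK)\le\Le(\gamma)$.
\end{proof}

\subsection{Geodesics, completeness and continuity}

We now deduce the other assertions of \cite[Theorems 3.26 and 3.29]{lar}.

\begin{coro}[Short paths in the quotient]
Let $\Gamma$ be a path from $g$ to $h$, and $\gamma=\pi\circ\Gamma$. Then $\Le(\Gamma)=\di(g,hK)$ if and only if $\gamma$ is short and has the same length as $\Gamma$.
\end{coro}
\begin{proof}
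We have $\Le(\Gamma)\ge\Le(\gamma)\ge d_M(g\cdot p,h\cdot p)=\di(g,hK)$, and the two ends agree exactly when both inequalities are equalities.
\end{proof}

The metric is \textit{$L$-uniform} if $|gv|_{gh}\le L(g)|v|_h$ for all $g,h\in G$ and $v\in T_hG$, where $L\ge 0$ is upper semi-continuous and $L(1)=1$. For an asymmetric distance $d$, a sequence is called Cauchy if $d(x_n,x_m)\to0$ as $m\ge n\to\infty$.

\begin{coro}\label{rest}
In the setting of Definition \ref{standing}:
\begin{enumerate}
\item If $(G,\di)$ is complete, so is $(M,d_M)$.
\item $d_M$ is non-degenerate if and only if the fibers are closed for $\di$, in the sense that $\di(g,hK)=0$ implies $g\in hK$. This holds if $\di$ defines the topology of $G$.
\item If the metric is $L$-uniform and $\pi_*:TG\to TM$ is a quotient map, then the quotient norm and $d_M$ are continuous for the manifold topologies.
\end{enumerate}
\end{coro}
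\begin{proof}
For the first item we use the classical lifting argument. Given a Cauchy sequence in $M$, pass to a subsequence with $d_M(x_n,x_{n+1})<2^{-n}$. By Theorem \ref{quotient} we can choose successively $g_n\in\pi^{-1}(x_n)$ with $\di(g_n,g_{n+1})<2^{-n}$. Then $g_n$ converges, hence so does $x_n=\pi(g_n)$, and with it the original Cauchy sequence. The second item is read off from the theorem.

For the third, let $q(g,x)=\inf_{z\in\lie(K)}|g(x+z)|_g$ on $G\times\lie(G)\simeq TG$. Being an infimum of continuous functions, $q$ is upper semi-continuous. Much as in \cite[Lemma 3.19]{lar}, $L$-uniformity and subadditivity give
$$
q(h,y)\le L(hg^{-1})\,q(g,y)\le L(hg^{-1})\big(q(g,x)+|g(y-x)|_g\big).
$$
Letting $(g,x)\to(h,y)$ shows that $q$ is lower semi-continuous. Since $q$ is the quotient norm composed with $\pi_*$, the quotient norm is continuous, and Remark \ref{cont} applies.
\end{proof}

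\begin{rem}[Degenerate quotients]\label{degenerate}
It is stated in \cite[Theorem 3.26(4)]{lar} that $d_M$ is non-degenerate whenever $\di$ is. The argument there \cite[Remark 3.10]{lar} takes the fibers to be closed for $\di$, and this can fail. Let the additive Banach group $G=C[0,1]$ act on $\mathbb R$ by $g\cdot x=x+g(0)$, with $|v|_g=\|v\|_{L^1}$. Then $\di$ is the $L^1$ distance, for which $K=\{g:g(0)=0\}$ is dense. Hence $d_M\equiv0$.
\end{rem}

\section{Bi-invariant metrics}\label{bi}

From now on $K$ is a Lie group with a $C^2$ exponential map, and $|\cdot|$ is a continuous $\Ad_K$-invariant Finsler semi-norm on $\lie(K)$. The \textit{velocity} of a path $\gamma$ is $v_t=\gamma_t^{-1}\dot\gamma_t$, and its length $\int|v_t|\,dt$ is unchanged by left and right translations. The \textit{segment} $s\mapsto ue^{sw}$, $s\in[0,1]$, has velocity $w$ and length $|w|$.

If $\gamma=e^\Gamma$ for a path $\Gamma$ in $\lie(K)$, the standard formula for the differential of the exponential map \cite[Proposition II.5.7]{neeb} reads
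\begin{equation}\label{dexp}
v_t=\int_0^1\Ad_{e^{-s\Gamma_t}}\dot\Gamma_t\,ds.
\end{equation}

\begin{defi}[Norming functionals]
A real linear functional $\varphi$ on $\lie(K)$ \textit{norms} $w$ if $\varphi(x)\le|x|$ for all $x$, with equality at $x=w$.
\end{defi}

Such a functional exists for each $w$ by the Hahn-Banach theorem. It is continuous, because $-|-x|\le\varphi(x)\le|x|$, and it has unit norm when $|w|>0$. The unit vectors normed by a fixed $\varphi$ form a face of the unit ball.

\begin{lem}[Gauss' Lemma]\label{gauss}
If $\gamma=e^\Gamma$ and $\varphi$ norms $\Gamma_t$ for a given $t$, then $\varphi(v_t)=\varphi(\dot\Gamma_t)$.
\end{lem}
\begin{proof}
Put $w=\Gamma_t$. For each $x$, the function $s\mapsto\varphi(\Ad_{e^{sx}}w)$ is at most $|w|$, with equality at $s=0$. Hence $\varphi([x,w])=0$ for all $x$. Therefore $s\mapsto\varphi(\Ad_{e^{-sw}}\dot\Gamma_t)$ has zero derivative, and it remains to apply $\varphi$ to \eqref{dexp}.
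\end{proof}

\begin{lem}\label{radial}
If $\Gamma:[a,b]\to\lie(K)$ is a path with $\Gamma_a=0$, then $|\Gamma_b|\le\Le(e^\Gamma)$.
\end{lem}
\begin{proof}
The function $f(t)=|\Gamma_t|$ is Lipschitz, with constant $\max|\pm\dot\Gamma|$. Fix $t\in(a,b)$ where $f$ and $\Gamma$ are differentiable, and let $\varphi$ norm $\Gamma_t$. The non-negative function $f-\varphi\circ\Gamma$ vanishes at $t$, hence so does its derivative. Thus $f'(t)=\varphi(\dot\Gamma_t)=\varphi(v_t)\le|v_t|$, and we integrate.
\end{proof}

\subsection{Short paths and faces of the unit ball}

\begin{defi}[The exponential chart]\label{chart}
Let $B_r=\{w\in\lie(K):|w|<r\}$ and $V_r=\exp(B_r)$. As in \cite[Definition 4.8]{lar}, we assume that for some $R>0$ the set $V_R$ is open and $\exp:B_R\to V_R$ is a $C^1$ diffeomorphism. Its inverse is denoted by $\log$.
\end{defi}

By Lemma \ref{radial}, a path in $V_R$ from $1$ to $g$ has length at least $|\log g|$. We now examine the case of equality.

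\begin{lem}[Cutting out an arc]\label{cut}
Let $z\in B_R$, and let $\gamma:[a,b]\to V_R$ be a path from $1$ to $e^z$ of length $|z|$. If $\varphi$ norms $z$, then $\varphi$ norms every velocity $v_t$ of $\gamma$.
\end{lem}
\begin{proof}
By continuity we may assume that $t\in(a,b)$ is not a corner. For $s\ge t$ put $p_s=\gamma_s^{-1}\gamma_t$, so that $p_t=1$ and $\dot p_t=-v_t$. Follow $\gamma$ on $[a,t]$, and then its right translate $\gamma p_s$ on $[s,b]$. The two pieces meet, since $\gamma_sp_s=\gamma_t$. This path goes from $1$ to $e^zp_s$ and has length $|z|-\int_t^s|v|$. By compactness it lies in $V_R$ for $s$ close to $t$. Hence $Z_s=\log(e^zp_s)$ satisfies
$$
\varphi(Z_s)\le|Z_s|\le|z|-\int_t^s|v|,
$$
with equalities at $s=t$, where $Z_t=z$. Taking right derivatives of the outer terms, $\varphi(\dot Z_t)\le-|v_t|$. Gauss' Lemma for the path $Z$ gives $\varphi(\dot Z_t)=\varphi(\dot p_t)=-\varphi(v_t)$. Therefore $\varphi(v_t)\ge|v_t|$.
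\end{proof}

\begin{teo}[Short paths in the chart]\label{faces}
Let $z\in B_R$, let $\gamma:[a,b]\to V_R$ be a path from $1$ to $e^z$, and let $\Gamma=\log\gamma$. Then $\Le(\gamma)\ge|z|$, and the following are equivalent:
\begin{enumerate}
\item $\Le(\gamma)=|z|$.
\item For every $\varphi$ that norms $z$, we have $\varphi(\dot\Gamma_t)=|v_t|$ for all $t$.
\item There is one functional $\varphi$ that norms $\Gamma_t$ and $v_t$ for all $t$.
\end{enumerate}
In that case every functional that norms $z$ has the property in the third item.
\end{teo}
\begin{proof}
The inequality is Lemma \ref{radial}. Assume 1, and let $\varphi$ norm $z$. By Lemma \ref{cut}, $\varphi$ norms each $v_t$. Now replace the arc $\gamma|_{[a,t]}$ by the segment $s\mapsto e^{s\Gamma_t}$, which lies in $V_R$. By Lemma \ref{radial} this does not increase the length, so the new path also has the minimal length $|z|$. One of its velocities is $\Gamma_t$, hence $\varphi$ norms $\Gamma_t$ by Lemma \ref{cut}. This proves 3 and the last assertion, and Gauss' Lemma then gives 2.

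Conversely, under 2, or under 3 and Gauss' Lemma, there is a functional $\varphi\le|\cdot|$ with $\varphi(\dot\Gamma_t)=|v_t|$ for all $t$. Integrating, $\Le(\gamma)=\varphi(z)\le|z|$.
\end{proof}

\subsection{Paths that leave the chart}

To compare with all the paths in $K$, we need to know that one cannot leave $V_R$ while the norm of the logarithm stays away from $R$. This is ensured by the condition
\begin{equation}\label{C}\tag{C}
\overline{V_r}\subset V_R\qquad\textrm{for }0<r<R,
\end{equation}
where the closure is taken in the manifold topology.

\begin{rem}[The closure condition]\label{closure}
In the proof of \cite[Theorem 4.11]{lar}, one considers the first time $t_0$ at which $\gamma$ leaves $V_R$. It is then asserted, without argument, that $\gamma_{t_0}$ would belong to $V_R$ if $\sup_{t<t_0}|\log\gamma_t|<R$. Condition \eqref{C} supplies this step. It is also necessary for the conclusion drawn there, that
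$$
V_r=\{g\in K:\di(1,g)<r\}\qquad\textrm{for }r\le R
$$
\cite[Corollary 4.14]{lar}: these identities imply \eqref{C}, because $\di$ is continuous. We do not know whether \eqref{C} always follows from Definition \ref{chart}. For the zero semi-norm, this would mean that an exponential map which is an open embedding is onto the identity component.
\end{rem}

\begin{teo}[Short paths in the group]\label{global}
Assume \eqref{C}, and let $u\in K$.
\begin{enumerate}
\item A path that starts at $u$ and leaves $uV_R$ has length at least $R$.
\item If $|z|\le R$, then $\di(u,ue^z)=|z|$, so the segment $s\mapsto ue^{sz}$ is short.
\item If $|z|<R$, a path from $1$ to $e^z$ is short if and only if it lies in $V_R$ and satisfies the equivalent conditions of Theorem \ref{faces}.
\end{enumerate}
\end{teo}
\begin{proof}
We may take $u=1$. Suppose that $\Le(\gamma)<r<R$ and that $t_0$ is the first time with $\gamma_{t_0}\notin V_R$. Lemma \ref{radial} gives $\gamma_t\in V_r$ for $t<t_0$, so $\gamma_{t_0}\in\overline{V_r}\subset V_R$, a contradiction. This proves the first item. For $|z|<R$, the other two follow from it and Theorem \ref{faces}. The case $|z|=R$ of the second follows by continuity (Remark \ref{cont}).
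\end{proof}

\begin{rem}[The boundary]\label{boundary}
The description of short paths is printed in \cite[Theorem 4.22]{lar} for $|z|\le R$. If $|z|=R$, however, then $\di(1,e^z)=R$ and so $e^z\notin V_R$. The segment is short and does not lie in $V_R$, hence the inequality in the third item has to be strict.
\end{rem}

We also recover the uniqueness theorem \cite[Theorem 4.15]{lar}. We call $|\cdot|$ \textit{strictly convex} if it is non-degenerate and $|x+y|=|x|+|y|$ holds only when $x,y$ lie on a common ray from $0$.

\begin{coro}[Strictly convex norms]
Assume \eqref{C} and that $|\cdot|$ is strictly convex. Then every short path $\gamma:[a,b]\to K$ is a reparametrized segment. If its length is less than $R$, the segment is determined by the endpoints.
\end{coro}
\begin{proof}
Every arc of $\gamma$ is short. By Theorem \ref{global} and left invariance, the velocities on an arc of length less than $R$ are normed by one $\varphi$. They lie on one ray, since $|v_s+v_t|\ge\varphi(v_s+v_t)=|v_s|+|v_t|$. Covering $\gamma$ by such arcs, with consecutive overlaps of positive length, we get $v_t=|v_t|x$ for a fixed $x$. Put $\ell(t)=\int_a^t|v|$. Then $\gamma_te^{-\ell(t)x}$ has zero derivative, so $\gamma_t=\gamma_ae^{\ell(t)x}$. If $\ell(b)<R$, then $\ell(b)x=\log(\gamma_a^{-1}\gamma_b)$.
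\end{proof}

\section{Examples}\label{examples}

We finish by checking \eqref{C}, with no loss in the radius, for the groups to which \cite[Theorem 4.11]{lar} is applied in \cite[Section 5]{lar}.

\subsection{Banach-Lie groups}

The next proposition covers finite dimensional groups with a non-degenerate Finsler norm, isometry groups of Banach spaces with the operator norm, and unitary groups of Banach operator ideals with the norm of the ideal.

\begin{prop}
Let $K$ be a Banach-Lie group such that $\|x\|=\max\{|x|,|-x|\}$ defines the topology of $\lie(K)$. Then \eqref{C} holds for every $R$ as in Definition \ref{chart}.
\end{prop}
\begin{proof}
If $A$ is a bounded operator on a complex Banach space and $\|e^{sA}\|=1$ for all real $s$, then its spectrum lies in $i\mathbb R$, and by Sinclair's theorem \cite{sinclair} its norm equals its spectral radius. This applies to $A=\ad w$ on the complexification of $\lie(K)$, normed by $\|x+iy\|=\max_\theta\|x\cos\theta-y\sin\theta\|$.

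By \eqref{dexp}, $e^{-w}\exp_{*w}=F(\ad w)$ with $F(\zeta)=(1-e^{-\zeta})/\zeta$. Let $|w|<r<R$. For $0\le\lambda\le R/r$ we have $\lambda w\in B_R$, so $F(\lambda\ad w)$ is invertible. Since $F(\pm2\pi i)=0$, the spectral mapping theorem gives $\|\ad w\|\le2\pi r/R$. The Taylor series of $1/F$ has radius of convergence $2\pi$, hence $\|F(\ad w)^{-1}\|$ is bounded on $B_r$.

Now take $\gamma$, $r$ and $t_0$ as in the proof of Theorem \ref{global}, and let $\Gamma_t=\log\gamma_t\in B_r$ for $t<t_0$. The derivative $\dot\Gamma_t=F(\ad\Gamma_t)^{-1}v_t$ is bounded, so $\Gamma_t$ has a limit $w$ as $t\to t_0$, and $|w|\le r$. Then $\gamma_{t_0}=e^w\in V_R$, which is the contradiction required there. This was the only use of \eqref{C}, so the conclusions of that theorem hold. They give $V_r=\{g:\di(1,g)<r\}$ for $r\le R$, and \eqref{C} follows as in Remark \ref{closure}.
\end{proof}

\subsection{Groups of maps}

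Let $K$ be as in the proposition and let $N$ be a compact manifold. Give $C^\infty(N,K)$ the bi-invariant metric defined by $|w|_\infty=\max_{n\in N}|w(n)|$. Exponentials and logarithms are computed pointwise, so for $r\le R$ the image of the ball of radius $r$ is $C^\infty(N,V_r)$. A map in its closure takes values in $\overline{V_r}\subset V_R$, and therefore \eqref{C} holds with the same $R$. This includes the loop group of the unitary group of a Hilbert space, with $R=\pi$.

\end{document}
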